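\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\eqd}{\overset{d}{=}}

\title{A short proof of conditional left-neutrality in\\ Exchangeable Gibbs Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffiths and Span\`o (2007) showed that, once the least elements of the blocks of an exchangeable Gibbs partition are given, its age-ordered frequencies have the form
\[
X_j=\xi_{j-1}\prod_{m=j}^{\infty}(1-\xi_m),\qquad j=1,2,\ldots,
\]
with independent Beta factors. We give a short proof. The block sizes of a sample, suitably shifted, are used as the parameters of a Dirichlet vector. The law of this vector does not change when an old block grows, and it gains one independent Beta factor when a new block opens. The product form is therefore exact at every sample size, and a variance bound carries it to the limit. We also give elementary proofs of (i) the converse characterization of the Gibbs family, with its hypotheses made precise, and (ii) the representation of the first $k$ frequencies by a mixture of Dirichlet distributions.
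\end{abstract}

\section{Introduction.}

Let $\Pi$ be a random partition of $\mathbb N$, and let $\Pi_n$ be its restriction to $\{1,\ldots,n\}$. The least elements $1=i_1<i_2<\ldots$ of the blocks are the \emph{record indices}, and the order they induce on the blocks is the \emph{age-order}. We write $\mb i=(i_1,i_2,\ldots)$, with $i_m=\infty$ if there are fewer than $m$ blocks. Let $K_n$ be the number of blocks of $\Pi_n$ and $N_{n,j}$ the size of its $j$-th block, with $N_{n,j}=0$ for $j>K_n$. For exchangeable $\Pi$ the \emph{age-ordered frequencies}
\[
X_j=\lim_{n\to\infty}N_{n,j}/n
\]
exist almost surely \cite{P95}. We put $W_j=X_1+\cdots+X_j$.

Fix $\alpha<1$ and a nonnegative array $V$ such that
\begin{equation}\label{v}
V_{1,1}=1,\qquad V_{n,k}=(n-\alpha k)V_{n+1,k}+V_{n+1,k+1}.
\end{equation}
The \emph{exchangeable Gibbs partition} EGP$(\alpha,V)$ of Gnedin and Pitman \cite{GP} grows as follows. If $\Pi_n$ has $k$ blocks, then $n+1$ opens a new block with probability $p_{n,k}=V_{n+1,k+1}/V_{n,k}$, and joins block $j\le k$ with probability
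\begin{equation}\label{old}
(1-p_{n,k})\,\frac{N_{n,j}-\alpha}{n-\alpha k}.
\end{equation}
(The boundary value $\alpha=1$ gives only the partition into singletons, for which the Beta laws below would be undefined.)

The main theorem of Griffiths and Span\`o \cite[Section 3.2]{GS} states that, given $\mb i$,
\begin{equation}\label{main}
(X_j)_{j\ge1}\eqd\Big(\xi_{j-1}\prod_{m=j}^{\infty}(1-\xi_m)\Big)_{j\ge1},
\end{equation}
where the $\xi_m$ are independent and
\begin{equation}\label{xi}
\xi_0=1,\qquad \xi_m\sim\mathrm{Beta}(1-\alpha,\ i_{m+1}-\alpha m-1),\quad m\ge1,
\end{equation}
with $\xi_m=0$ when $i_{m+1}=\infty$. A sequence of this product form is called \emph{neutral to the left}. The case of Ewens' partition is due to Griffiths and Lessard \cite{GL}.

The proof in \cite{GS} counts the partitions with prescribed block sizes and record indices, obtains joint moments by shifting the indices, and passes to the limit. A second approach comes from preferential attachment graphs. Bloem-Reddy and Orbanz \cite{BO} extended \eqref{main} to arbitrary record sequences. They showed that the whole partition can be generated by drawing the $\xi_m$ first and then allocating the integers independently. Such a representation can be checked by a telescoping product of Beta integrals (see \cite{BFMT}). Alternatively, one can split the process into nested two-colour P\'olya urns, apply de Finetti's theorem to each, and prove that the urns are jointly independent, as S\'enizergues \cite{S} does for trees; see also \cite{M,BBCS,PRR}. In either case a law of large numbers is then needed to recover the frequencies.

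We avoid describing the law of the allocation sequence, and follow the law of a single auxiliary vector. Given the partition, let
\[
D_n\sim\mathrm{Dirichlet}(N_{n,1}-\alpha,\ldots,N_{n,K_n}-\alpha).
\]
We show (i) that, given $\mb i$ alone, $D_n$ has exactly the product law \eqref{main} truncated at $K_n$; and (ii) that $D_n$ has the same limit as the sample frequencies. Step (i) is an induction on $n$, in which each $\xi_m$ enters as a fresh independent variable. Step (ii) rests on a variance bound. The proof involves no enumeration, Beta integrals or moment problem, and it does not call on the limit theorem for P\'olya urns or on a de Finetti representation.

The ingredients are classical. Dirichlet laws with these parameters occur in Pitman's posterior for the two-parameter family \cite{P96}. The closest precedent in technique is the work of Goldschmidt and Haas \cite{GH}, who use the two identities of Lemma \ref{dir} to carry Dirichlet laws through the growth of a random tree. Step (i) is also an intertwining in the spirit of \cite{RP}. What we add is the observation that this randomization reduces \eqref{main} to those two identities.

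Section \ref{prelim} contains the preliminaries. Steps (i) and (ii) are carried out in sections \ref{finite} and \ref{limit}, and this completes the proof of the theorem. The remaining sections are complements: section \ref{converse} treats the converse, and section \ref{mixture} treats conditioning on one record index.

\section{Gibbs urns and Dirichlet distributions.}\label{prelim}

\subsection{The partition given its record indices.}

Since $p_{n,k}$ does not involve the block sizes, the product \eqref{old} allows us to generate an EGP in two stages. First run the Markov chain $(K_n)$, which steps from $k$ to $k+1$ with probability $p_{n,k}$ and otherwise stays at $k$. This determines $\mb i$. Then place the integers in increasing order: a record index opens a block, and any other integer $n+1$ joins block $j$ with probability $a_{n,j}/|\mb a_n|$, where
\[
\mb a_n=(N_{n,1}-\alpha,\ldots,N_{n,K_n}-\alpha),\qquad |\mb a_n|=\sum_j a_{n,j}=n-\alpha K_n .
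\]
The law $\PP_{\mb i}$ of the second stage is thus a regular conditional distribution of $\Pi$ given $\mb i$. Under $\PP_{\mb i}$ the numbers $K_n$ and $|\mb a_n|$ are \emph{not random}.

The array $V$ enters only the first stage. By \eqref{v}, $1-p_{n,k}=(n-\alpha k)V_{n+1,k}/V_{n,k}$. Hence the record indices form a Markov chain with, for $s<t<\infty$,
\begin{equation}\label{chain}
\PP(i_{k+1}=t\mid i_k=s)=p_{t-1,k}\prod_{n=s}^{t-2}(1-p_{n,k})=(s-\alpha k)_{(t-s-1)}\frac{V_{t,k+1}}{V_{s,k}},
\end{equation}
where $x_{(r)}=x(x+1)\cdots(x+r-1)$.

\subsection{Two identities.}

For $\mb a=(a_1,\ldots,a_k)$ with positive entries, let $\Dir_{\mb a}$ be the Dirichlet law, whose density on the simplex is $\Gamma(|\mb a|)\prod_j x_j^{a_j-1}/\Gamma(a_j)$. For $k=1$ it is the point mass at $1$. Its $j$-th coordinate has mean $a_j/|\mb a|$ and variance at most $1/|\mb a|$. It is the law of $G/|G|$, where the $G_j$ are independent Gamma$(a_j)$ variables, and $G/|G|$ is independent of the Gamma$(|\mb a|)$ variable $|G|$. Let $\mb e_j$ denote the $j$-th unit vector.

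\begin{lemma}\label{dir}
(i) $\displaystyle\sum_{j=1}^k\frac{a_j}{|\mb a|}\,\Dir_{\mb a+\mb e_j}=\Dir_{\mb a}$.

\noindent (ii) If $D\sim\Dir_{\mb a}$ and $\xi\sim\mathrm{Beta}(b,|\mb a|)$ are independent, then $((1-\xi)D,\xi)\sim\Dir_{(\mb a,b)}$.
\end{lemma}

\begin{proof}
(i) The $j$-th term is $x_j\,\Dir_{\mb a}(dx)$, and $\sum_jx_j=1$.

(ii) Take $D=G/|G|$ and $\xi=G'/(|G|+G')$, where $G'$ is an independent Gamma$(b)$ variable. Then $D$ and $\xi$ are independent with the stated laws, and $((1-\xi)D,\xi)=(G,G')/(|G|+G')$.
\end{proof}

\section{The product form and its converse.}

In sections \ref{finite} and \ref{limit} we fix $\mb i$ and work under $\PP_{\mb i}$. With the $\xi_m$ as in \eqref{xi}, define vectors $Y^{(k)}$ by
\begin{equation}\label{Y}
Y^{(1)}=(1),\qquad Y^{(k+1)}=\big((1-\xi_k)Y^{(k)},\ \xi_k\big).
\end{equation}
Thus $Y^{(k)}_j=\xi_{j-1}\prod_{m=j}^{k-1}(1-\xi_m)$ for $j\le k$.

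\subsection{An exact identity for finite samples.}\label{finite}

\begin{proposition}\label{exact}
Let $D_n$ have conditional law $\Dir_{\mb a_n}$ given $\Pi$. Then, under $\PP_{\mb i}$,
\[
D_n\eqd Y^{(K_n)}\qquad\text{for every } n\ge1 .
\]
\end{proposition}

\begin{proof}
Both sides equal $(1)$ for $n=1$. Assume the claim for $n$, and let $k=K_n$.

If $n+1$ is not a record index, then $\mb a_{n+1}=\mb a_n+\mb e_j$ with probability $a_{n,j}/|\mb a_n|$. By Lemma \ref{dir}(i), the law of $D_{n+1}$ given $\Pi_n$ is $\Dir_{\mb a_n}$. Hence $D_{n+1}\eqd D_n\eqd Y^{(k)}$.

If $n+1=i_{k+1}$, then $\mb a_{n+1}=(\mb a_n,1-\alpha)$, and $|\mb a_n|=i_{k+1}-\alpha k-1$ whatever the block sizes are. Take $\xi_k$ independent of $(\Pi,D_n)$. Lemma \ref{dir}(ii), applied given $\Pi$, yields
\[
D_{n+1}\eqd\big((1-\xi_k)D_n,\ \xi_k\big)\eqd Y^{(k+1)}.\qedhere
\]
\end{proof}

\subsection{Passage to the limit frequencies.}\label{limit}

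\begin{proposition}[Griffiths and Span\`o]\label{theorem}
For every EGP$(\alpha,V)$ with $\alpha<1$, a regular conditional distribution of $(X_1,X_2,\ldots)$ given the record indices is given by \eqref{main}--\eqref{xi}.
\end{proposition}

\begin{remark}
No assumption is made on the growth of $K_n$. The statement covers partitions with finitely many blocks, and also those in which the frequencies vanish.
\end{remark}

\begin{proof}
Fix $\mb i$ such that the limits $X_j$ exist $\PP_{\mb i}$-almost surely, as is the case for almost every $\mb i$. Let $Y_j$ be the $j$-th term on the right of \eqref{main}. If $i_j=\infty$ then $X_j=Y_j=0$, so it is enough to compare the first $r$ coordinates when $i_r<\infty$. Let $j\le r$ and $n\ge i_r$, and put
\[
c_n=|\mb a_n|/n=1-\alpha K_n/n,\qquad\text{so that}\quad 0<c_n\le1+|\alpha| .
\]
Given $\Pi$, the variable $c_nD_{n,j}$ has mean $(N_{n,j}-\alpha)/n$ and variance at most $c_n/n$. By Chebyshev's inequality, $c_nD_{n,j}\to X_j$ in probability. By Proposition \ref{exact}, $c_nD_n\eqd c_nY^{(K_n)}$. It therefore suffices to show that $c_nY_j^{(K_n)}\to Y_j$ almost surely. Clearly $Y_j^{(K_n)}\to Y_j$, and the bounded factor $c_n$ is harmless because either $c_n\to1$ or $Y_j=0$:
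\begin{itemize}
\item If $\sum_m1/i_m<\infty$, then $K_n/n=\sum_m\mathbb I(i_m\le n)/n\to0$ by dominated convergence, so $c_n\to1$.
\item If $\sum_m1/i_m=\infty$, then $\sum_m\EE\xi_m=\infty$, since
\[
\EE\xi_m=\frac{1-\alpha}{i_{m+1}-\alpha(m+1)}\ge\frac{1-\alpha}{(1+|\alpha|)\,i_{m+1}}.
\]
Hence $\EE Y_j\le\prod_{m\ge j}(1-\EE\xi_m)=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Neutrality as a characterization of the Gibbs family.}\label{converse}

Summing \eqref{main} shows that, given $\mb i$, we may take
\begin{equation}\label{W}
W_k=\prod_{m\ge k}(1-\xi_m),\qquad (X_1,\ldots,X_k)=W_kY^{(k)}.
\end{equation}
When the frequencies are positive, $\xi_{j-1}$ is therefore the ratio $X_j/W_j$. Section 3.3 of \cite{GS} contains a converse, whose proof uses left-neutrality in the following form:
\begin{quote}
(N) For every $k\ge2$ with $\PP(i_k=k)>0$, the variables $X_2/W_2,\ldots,X_k/W_k$ and $W_k$ are independent given $i_k=k$.
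\end{quote}
That proof relies on a characterization of the Dirichlet law from \cite{BW}. We give a direct argument, of the kind used for Johnson's sufficientness postulate \cite{Z} and for the Gibbs weights in \cite{GP}.

For an exchangeable $\Pi$, let $q(\mb n)$ be the probability that $\Pi_n$ equals a given partition with block sizes $\mb n=(n_1,\ldots,n_k)$. This function is symmetric. The case in which $q$ depends only on $(n,k)$ is the Gibbs case $\alpha=-\infty$ of \cite{GP}. We use one result of Pitman \cite[Theorem 6]{P95}: given $X$, a partition with age-ordered block sizes $\mb n$ has probability $\prod_{j\le k}X_j^{n_j-1}\prod_{j<k}(1-W_j)$. In particular,
\begin{equation}\label{pit}
\PP(i_k=k\mid X)=\prod_{j<k}(1-W_j),\qquad q(\mb n)=\EE\Big[\prod_{j=1}^kX_j^{n_j-1};\ i_k=k\Big].
\end{equation}

\begin{proposition}\label{conv}
Let $\Pi$ be exchangeable, with $X_1>0$ almost surely and $\PP(i_3=3)>0$. Then (N) holds if and only if $\Pi$ is a Gibbs partition with some index $\alpha\in[-\infty,1)$.
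\end{proposition}

\begin{remark}
The condition $\PP(i_3=3)>0$ cannot be dropped. Sampling from two colours with probabilities $1/3$ and $2/3$ satisfies (N) trivially, and the resulting partition is not in the Gibbs family.

Nor can (N) be replaced by neutrality given the \emph{whole} sequence $\mb i$. Toss a coin to choose between sampling from $\Dir_{(1,1,1)}$ and from $\Dir_{(2,2,2,2)}$. These give EGPs with $\alpha=-1$ and $\alpha=-2$. The number of blocks reveals the coin, so by Proposition \ref{theorem} the frequencies are neutral to the left given $\mb i$. But the first parameter of the conditional Beta law of $X_2/W_2$ is $2$ or $3$ according to the coin, whereas in an EGP it is constant.
\end{remark}

\begin{proof}
Call $k$ \emph{admissible} if $\PP(i_k=k)>0$. By exchangeability, the block containing any given integer has positive frequency. So by \eqref{pit}, $q(\mb n)>0$ exactly when the length of $\mb n$ is admissible.

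Suppose $\Pi$ is Gibbs. For finite $\alpha$, (N) follows from \eqref{W}, because the event $i_k=k$ fixes the laws of $\xi_1,\ldots,\xi_{k-1}$. For $\alpha=-\infty$, \eqref{pit} gives $\EE[(X_j-X_l)^2;\,i_k=k]=0$ for $j,l\le k$, so the ratios in (N) are constants.

Conversely, assume (N), and let $R=X_2/W_2$. Given $i_k=k$, the variable $R$ is independent of $(W_2,\ldots,W_k)$. By \eqref{pit}, passing from the condition $i_k=k$ to $i_{k+1}=k+1$ reweights the law of $X$ by a multiple of $1-W_k$. Hence $R$ has the same conditional law for all admissible $k\ge2$. Put
\[
h(a,b)=\EE\big[(1-R)^{a-1}R^{b-1}\mid i_2=2\big]>0 .
\]
Substituting $X_1=(1-R)W_2$ and $X_2=RW_2$ in \eqref{pit} shows that $q(\mb n)/h(n_1,n_2)$ depends only on $(n_1+n_2,n_3,\ldots,n_k)$. By the symmetry of $q$, for $\mb n$ of admissible length and $j\ne l$,
\begin{equation}\label{ratio}
\frac{q(\mb n+\mb e_j)}{q(\mb n+\mb e_l)}=\rho(n_j,n_l),\qquad\text{where}\quad\rho(a,b)=\frac{h(a+1,b)}{h(a,b+1)} .
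\end{equation}
Taking $\mb n=(a,b,1)$ gives $\rho(a,b)=f(a)/f(b)$, where $f(a)=\rho(a,1)>0$ and $f(1)=1$.

Now $h(a,b)=h(a+1,b)+h(a,b+1)$, and the two terms are in the proportion $f(a):f(b)$. Computing $h(a+1,b+1)/h(a,b)$ in the two possible orders, we find
\[
\frac{f(a)}{f(a)+f(b)}\cdot\frac{f(b)}{f(a+1)+f(b)}=\frac{f(b)}{f(a)+f(b)}\cdot\frac{f(a)}{f(a)+f(b+1)} .
\]
Thus $f(a+1)-f(a)=f(b+1)-f(b)$ for all $a,b$. It follows that $f(a)=1+c(a-1)$, with $c\ge0$ since $f$ is positive.

By \eqref{ratio}, the quantity $q(\mb n)/\prod_{j}\prod_{a=1}^{n_j-1}f(a)$ is unchanged when one unit is moved from one part of $\mb n$ to another, all parts remaining positive. It therefore depends only on $(n,k)$. If $c=0$ this is the case $\alpha=-\infty$. If $c>0$, put $\alpha=1-1/c$. Then $f(a)=(a-\alpha)/(1-\alpha)$, and so
\[
q(\mb n)=V_{n,k}\prod_{j=1}^k(1-\alpha)_{(n_j-1)}
\]
for some array $V$, which vanishes for inadmissible $k$. The addition rule $q(\mb n)=\sum_jq(\mb n+\mb e_j)+q(\mb n,1)$ gives \eqref{v}, and the ratios of successive values of $q$ give \eqref{old}.
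\end{proof}

\section{The first $k$ frequencies given the $k$-th record index.}\label{mixture}

Section 5 of \cite{GS} obtains a mixture of Dirichlet distributions by comparing moments with those of the two-parameter family. This mixture is the law of $D_n$ at a record time.

\begin{proposition}
Let $\Pi$ be an EGP$(\alpha,V)$, let $k\ge2$, and let $\PP(i_k=n)>0$. Given $i_k=n$, the vector $(X_1,\ldots,X_k)$ is distributed as $W_kD$, where $D$ is independent of $W_k$ and has law
\[
\sum_{\mb m}\PP\big((N_{n-1,j})_{j<k}=\mb m\ \big|\ K_{n-1}=k-1\big)\ \Dir_{(m_1-\alpha,\ldots,m_{k-1}-\alpha,\,1-\alpha)} .
\]
\end{proposition}

\begin{proof}
Given $\mb i$, the factors $W_k$ and $Y^{(k)}$ in \eqref{W} are independent. The law of the first depends only on the record indices after $i_k$, and that of the second only on $i_1,\ldots,i_k$. By the Markov property of the chain \eqref{chain}, they remain independent given $i_k=n$ alone. By Proposition \ref{exact}, $Y^{(k)}$ then has the conditional law of $D_n$.

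On the event $\{i_k=n\}=\{K_{n-1}=k-1,\ K_n=k\}$ we have $\mb a_n=(\mb a_{n-1},1-\alpha)$. Since $p_{n-1,k-1}$ does not involve the block sizes, the law of $\mb a_{n-1}$ given this event is its law given $K_{n-1}=k-1$. This is the stated mixture.
\end{proof}

\end{document}
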